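\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\CP{\mathbb{CP}}
\def\RP{\mathbb{RP}}
\def\mc{\mathcal}
\newcommand{\ri}{{\mathrm i}}
\newcommand{\rd}{{\mathrm d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{df}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Hypercomplex structures on $S^3\times S^5$ and $SU(3)$]
{Hypercomplex Structures on Homogeneous Manifolds -- $S^3\times S^5$ and $SU(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
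We prove that $S^3\times S^5$ carries a hypercomplex structure, although it carries no homogeneous one. Moreover, the hypercomplex structures on $S^3\times S^5$, and also those on $SU(3)$, fall into infinitely many deformation classes. The examples are bundles over Hitchin's self-dual Einstein orbifolds. They are told apart by a canonical action of $SU(2)$, which we show to survive all deformations, small or large.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Dimitrov and Tsanov \cite{DT} have listed the compact, simply connected, homogeneous hypercomplex manifolds, which they call {\bf HC spaces}. These are the products of coset spaces $SU(n)/SU(m)$ with $m\geq 1$ and $n-m$ even, endowed with the structures of \cite{SSTV,Joyce}. The smallest HC space, and the only one of dimension eight, is $SU(3)$.

The list is about invariant structures, and it raises two questions about the manifolds themselves. Can a compact, simply connected coset space outside the list be hypercomplex? On a manifold in the list, is every hypercomplex structure a deformation of an invariant one?

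Here we answer both questions in dimension eight. For each odd $k\geq 1$ we consider a hypercomplex manifold $M_k$, and we prove that there are diffeomorphisms
$$
M_k\cong SU(3)\ \ \mbox{ if } k\equiv 1 \!\!\pmod 4,\qquad
M_k\cong S^3\times S^5\ \ \mbox{ if } k\equiv 3 \!\!\pmod 4 .
$$
We also prove that no two of the $M_k$ are deformation equivalent. So the Calabi--Eckmann manifold $S^3\times S^5$ is hypercomplex, and the invariant structures on $SU(3)$ miss infinitely many components of the space of all hypercomplex structures.

In Section \ref{s:euler} we recall the Obata connection and the notion of {\it Euler field}. An Euler field generates an action of $SU(2)$.

In Section \ref{s:constr} we define $M_k$ as a principal $U(2)$-bundle over an orbifold $N_k$. The underlying space of $N_k$ is $\CP^2$, and there is a cone angle $2\pi/k$ along $\RP^2$. In Section \ref{s:top} we determine the diffeomorphism type of $M_k$. The homology does not depend on $k$. What depends on $k$ is the parity of a fractional Chern number, and it decides between the two principal $SU(2)$-bundles over $S^5$.

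In Section \ref{s:def} we study arbitrary hypercomplex structures on a closed, simply connected $8$-manifold with $b_4=0$. We prove that having an Euler field is both an open and a closed condition. Hence the action of $SU(2)$ is a deformation invariant. The main theorem and its corollaries are collected in Section \ref{s:main}.

The orbifolds are due to Hitchin \cite{Hitchin}, and their frame bundles were studied by Grove, Wilking and Ziller \cite{GWZ}. The passage from such data to a hypercomplex manifold is Joyce's twisting construction \cite{Joyce}; see also \cite{BGM2,PPS}. Our contribution is the identification of the resulting manifolds and the deformation theorem. Inhomogeneous hypercomplex structures on HC spaces were found earlier by Boyer, Galicki and Mann \cite{BGM1} and by Pedersen and Poon \cite{PP}, but those are deformations of the invariant ones. As far as we know, the only products of two spheres previously known to be hypercomplex are $S^1\times S^{4n-1}$ and $S^5\times S^7\cong SU(4)/SU(2)$.

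We do not decide which other products of two spheres are hypercomplex. Nor do we decide whether a compact Lie group without left-invariant hypercomplex structures, such as $SU(2)^4$ (see \cite{Pham}), can carry a non-invariant one.

\section{The Euler field}\label{s:euler}

\subsection{Notations}

A hypercomplex structure on $M$ is a triple of integrable complex structures $I,J,K$ with $IJ=-JI=K$. We denote by $\nabla$ the {\bf Obata connection}, that is, the unique torsion-free connection for which $I,J,K$ are parallel. Its curvature is $R$, and we put
$$\rho(X,Y)=\operatorname{tr}R(X,Y).$$
Thus $\rho$ is a closed $2$-form, the curvature of the top exterior power of $TM$.

We use the following standard facts (see \cite{Salamon,Sold}). The forms $R$ and $\rho$ are of type $(1,1)$ for every complex structure in the sphere $\{aI+bJ+cK\}\cong\CP^1$. The {\bf twistor space} $Z=M\times\CP^1$ is a complex manifold. The projection $\pi:Z\to\CP^1$ is holomorphic, and the fibres of $p:Z\to M$ are holomorphic curves. As a consequence, a hypercomplex structure is real analytic in suitable charts.

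For a vector field $X$ we write $\nabla X$ for the endomorphism $Y\mapsto\nabla_YX$. Since $\nabla$ is torsion-free, for $L=I,J,K$ we have
\begin{equation}\label{lie}
\mc L_XL=[L,\nabla X],\qquad (\mc L_X\nabla)_Y=R(X,Y)+\nabla_Y(\nabla X).
\end{equation}

\begin{df}
Two closed hypercomplex manifolds are {\bf deformation equivalent} if some diffeomorphism carries the structure of the first into the connected component of the structure of the second. Here the set of hypercomplex structures on a manifold has the $C^\infty$ topology.
\end{df}

\subsection{The action of \texorpdfstring{$SU(2)$}{SU(2)}}

The following notion is familiar from Swann bundles and from Joyce's manifolds \cite{PPS,Sold}.

\begin{df}
An {\bf Euler field} is a vector field $\mc E$ with $\nabla\mc E=\Id$. We denote by $\HH\mc E$ the real span of $\mc E,I\mc E,J\mc E,K\mc E$.
\end{df}

\begin{lemma}\label{euler}
Let $\mc E$ be an Euler field on a closed hypercomplex manifold.
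\begin{itemize}
\item[a)] $\mc E$ preserves $I,J,K,\nabla$, and $R(X,\cdot)=0$ for all $X\in\HH\mc E$.
\item[b)] $I\mc E,J\mc E,K\mc E$ commute with $\mc E$ and generate an action of $SU(2)$. This action rotates the sphere of complex structures in the standard way, and $I\mc E$ preserves $I$.
\end{itemize}
Conversely, a vector field $\xi$ which preserves $I,J,K$ and satisfies $\mc L_{I\xi}J=-2K$ is an Euler field.
\end{lemma}

\begin{proof}
By \eqref{lie}, $\mc E$ preserves $I,J,K$. Hence it preserves $\nabla$, and so $R(\mc E,\cdot)=0$. Since $R$ is of type $(1,1)$ for $I,J,K$, we get a).

We have $\nabla(I\mc E)=I$, and similarly for $J,K$. Therefore $[\mc E,I\mc E]=0$, $[I\mc E,J\mc E]=-2K\mc E$, $\mc L_{I\mc E}I=0$ and $\mc L_{I\mc E}J=-2K$, and so on cyclically. This gives b).

For the converse, $A=\nabla\xi$ commutes with $I,J,K$ by \eqref{lie}. Hence $\mc L_{I\xi}J=[J,IA]=-2KA$, and $A=\Id$.
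\end{proof}

\section{The manifolds \texorpdfstring{$M_k$}{Mk}}\label{s:constr}

\subsection{Background and definition}

We start from a theorem of Hitchin \cite{Hitchin}; see also \cite[Section 12]{GWZ}.

\begin{theorem}[Hitchin]
For each integer $m\geq1$ there is an $SO(3)$-invariant, half conformally flat Einstein orbifold metric of positive scalar curvature on $S^4$. It is smooth away from a Veronese surface $\RP^2$ and has cone angle $2\pi/m$ along this surface.
\end{theorem}

From now on $k\geq1$ is {\bf odd}. We take $m=2k$ and pull the metric back by the double cover $\CP^2\to\CP^2/\mathrm{conj}=S^4$, which is branched along the Veronese surface. We obtain a Riemannian orbifold $N=N_k$ with underlying space $\CP^2$. Its isotropy groups are $\ZZ_k$ along the real locus $\Sigma=\RP^2$ and trivial elsewhere. For $k=1$ the metric is that of Fubini and Study.

We orient $N$ so that $W^+=0$. We denote by $BN$ the classifying space of the orbifold, and by $h\in H^2(BN;\ZZ)$ the pull-back of a generator of $H^2(\CP^2;\ZZ)$.

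\begin{lemma}\label{numbers}
The harmonic representative of $h$ is anti-self-dual, and
$$h^2[N]=-1,\qquad p_1(\Lambda^+)[N]=\frac{2k+1}{k^2}.$$
\end{lemma}

\begin{proof}
Since $W^+=0$ and the scalar curvature is positive, the Weitzenb\"ock formula shows that there are no nonzero self-dual harmonic forms. So $N$ has the orientation opposite to the complex one, and the first two claims follow.

The underlying space has Euler characteristic $\chi=3$ and signature $\tau=-1$. The surface $\Sigma$ has $\chi(\Sigma)=1$. It is Lagrangian, so its normal Euler number is $-1$ for the complex orientation, and $[\Sigma]^2=1$ for ours. For cone angle $2\pi\beta$, the Gauss--Bonnet and signature integrals are (see \cite{AL})
$$\chi_{orb}=\chi-(1-\beta)\chi(\Sigma),\qquad \tau_{orb}=\tau-\tfrac13(1-\beta^2)[\Sigma]^2 .$$
With $\beta=1/k$ we get
$$p_1(\Lambda^+)[N]=2\chi_{orb}+3\tau_{orb}=(4+2\beta)+(\beta^2-4)=2\beta+\beta^2 .\qedhere$$
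\end{proof}

\begin{lemma}\label{orbcoh}
$BN$ is simply connected, and $BN\to\CP^2$ is an isomorphism on cohomology with coefficients in $\ZZ_{(2)}$ or $\FF_2$. Further
$$H^2(BN;\ZZ)=\ZZ h,\qquad H^3(BN;\ZZ)=0,$$
and the group $A=H^4(BN;\ZZ)/\ZZ h^2$ has order $k^2$.
\end{lemma}

\begin{proof}
The regular part $\CP^2\setminus\RP^2$ retracts onto a conic, so $BN$ is simply connected.

We use the Leray spectral sequence of $BN\to\CP^2$. Its row $0$ is $H^*(\CP^2;\ZZ)$, and its odd rows vanish. For $j\geq1$ the row $2j$ is the cohomology of $\Sigma$ with coefficients in $H^{2j}(\ZZ_k;\ZZ)\cong\ZZ_k$. The nontrivial loop in $\Sigma$ reverses the orientation of the normal plane. So it inverts the isotropy group and acts on these coefficients by $(-1)^j$.

As $k$ is odd, the row $2j$ consists of a single group $\ZZ_k$. This group lies in column $0$ if $j$ is even, and in column $2$ if $j$ is odd. All terms have even total degree, so the sequence degenerates. In total degree at most $4$, the only terms outside the row $0$ are $E^{2,2}\cong E^{0,4}\cong\ZZ_k$. The lemma follows.
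\end{proof}

Since $H^3(BN;\ZZ)=0$, the structure group of $\Lambda^+$ lifts from $SO(3)$ to $U(2)$. So $\Lambda^+=\mathfrak{su}(V)$ for a Hermitian orbibundle $V$ of rank two, and
$$p_1(\Lambda^+)=c_1(V)^2-4c_2(V).$$
By Lemma \ref{numbers} the left side is not divisible by $2$ in $H^4(BN;\ZZ_{(2)})$. Hence $c_1(V)$ is an odd multiple of $h$. After tensoring $V$ with a line bundle we have
\begin{equation}\label{chern}
c_1(V)=h,\qquad c_2(V)[N]=\frac14\Big(-1-\frac{2k+1}{k^2}\Big)=-\Big(\frac{k+1}{2k}\Big)^2 .
\end{equation}

\begin{df}
$M_k$ is the bundle of unitary frames of $V$. We denote by $Q_k$ its quotient by the centre of $U(2)$, that is, the bundle of oriented frames of $\Lambda^+$.
\end{df}

A rotation of a plane in $\RR^4$ by some angle rotates $\Lambda^+$ by the same angle. So the isotropy groups of $N$ act freely on the frames of $\Lambda^+$. Therefore $Q_k$ and $M_k$ are closed manifolds, of dimensions $7$ and $8$.\footnote{$Q_k$ is the $3$-Sasakian manifold denoted by the same symbol in \cite{GWZ}.}

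\subsection{Construction of a hypercomplex structure on \texorpdfstring{$M_k$}{Mk}}

This is a case of the construction in \cite{Joyce,BGM2}. We give the short verification, because we need the Euler field. Below $(a,b,c)$ runs over the cyclic permutations of $(1,2,3)$.

On $Q_k$ there are tautological horizontal $2$-forms $\omega_1,\omega_2,\omega_3$. At each point they read $\omega_a=e_0\wedge e_a+e_b\wedge e_c$ in a suitable orthonormal coframe of $N$. Let $\eta_1,\eta_2,\eta_3$ be the components of the Levi-Civita connection of $\Lambda^+$. Because the metric $g_N$ is Einstein and $W^+=0$, the structure equations are
\begin{equation}\label{str}
\rd\omega_a=2(\eta_c\wedge\omega_b-\eta_b\wedge\omega_c),\qquad
\rd\eta_a=s\,\omega_a-2\eta_b\wedge\eta_c
\end{equation}
with a constant $s$.

By Lemma \ref{numbers}, $\det V$ has a unitary connection with anti-self-dual curvature. Let $\eta_0$ be a real $1$-form on $M_k$ which is a nonzero constant multiple of this connection form. Then $\rd\eta_0$ is horizontal, and $\rd\eta_0\wedge\omega_a=0$.

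On $M_k$ we take the metric $g=g_N+\eta_0^2+\dots+\eta_3^2$. We define $I,J,K$ as the almost complex structures with fundamental forms
\begin{equation}\label{fund}
\omega_a+\eta_0\wedge\eta_a+\eta_b\wedge\eta_c,\qquad a=1,2,3.
\end{equation}
They satisfy the quaternion relations. Let $\xi_0,\dots,\xi_3$ be the vertical fields dual to $\eta_0,\dots,\eta_3$. Then $\xi_0$ generates the centre of $U(2)$, and $I\xi_0=\xi_1$, $J\xi_0=\xi_2$, $K\xi_0=\xi_3$ generate $SU(2)$.

\begin{prop}\label{constr}
$(I,J,K)$ is a hypercomplex structure on $M_k$ with Euler field $-\xi_0$. The corresponding action of $SU(2)$ has stabilizers of order $k$ over $\Sigma$, and is free elsewhere.
\end{prop}

\begin{proof}
Put $\gamma=\eta_2+\ri\eta_3$ and $\Omega=\omega_2+\ri\omega_3$. The $(4,0)$-forms of $I$ are spanned by $\Psi=(\eta_0+\ri\eta_1)\wedge\gamma\wedge\Omega$. From \eqref{str} we get
$$\rd\gamma=s\,\Omega-2\ri\,\eta_1\wedge\gamma,\qquad
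\rd\Omega=-2\ri\,\eta_1\wedge\Omega+2\ri\,\omega_1\wedge\gamma .$$
As $\Omega\wedge\Omega=0$, this gives $\rd(\gamma\wedge\Omega)=-4\ri\,\eta_1\wedge\gamma\wedge\Omega$. Also $\rd(\eta_0+\ri\eta_1)\wedge\gamma\wedge\Omega=0$. Hence $\rd\Psi=-4\ri\,\eta_1\wedge\Psi$, and $I$ is integrable. By cyclic symmetry so are $J$ and $K$.

The field $\xi_0$ preserves $g$ and the forms \eqref{fund}. The field $\xi_1$ preserves $g,\eta_0,\eta_1$, and by \eqref{str}
$$\mc L_{\xi_1}\omega_2=2\omega_3,\qquad \mc L_{\xi_1}\eta_2=2\eta_3,\qquad \mc L_{\xi_1}\eta_3=-2\eta_2 .$$
So $\mc L_{\xi_1}J=2K$, and $-\xi_0$ is an Euler field by Lemma \ref{euler}.

The stabilizers in $U(2)$ are the isotropy groups of $N$, acting on the fibres of $V$. They act trivially on $\det V$, since this line bundle is pulled back from $\CP^2$. Hence they lie in $SU(2)$.
\end{proof}

\section{The diffeomorphism type of \texorpdfstring{$M_k$}{Mk}}\label{s:top}

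In this section $M=M_k$, $Q=Q_k$, and $\eps\in\FF_2$ is the residue of $(k+1)/2$. Thus $\eps=1$ for $k\equiv1$, and $\eps=0$ for $k\equiv3 \pmod 4$.

\subsection{Cohomology}

\begin{prop}\label{coh}
$M$ is $2$-connected and has the integral homology of $S^3\times S^5$. The generators $y_3,y_5$ of $H^*(M;\FF_2)$ satisfy
$$Sq^2y_3=\eps\, y_5 .$$
If $\eps=0$, then the localization $M_{(2)}$ is homotopy equivalent to $(S^3\times S^5)_{(2)}$.
\end{prop}

\begin{proof}
Up to homotopy $M$ is a principal $U(2)$-bundle over $BN$. By Lemma \ref{orbcoh} and \eqref{chern}, the map $\pi_2(BN)\to\pi_1(U(2))$ is bijective. So $M$ is $2$-connected.

Let $Y\to BN$ be the circle bundle with Euler class $h$. It is simply connected. By the Gysin sequence, $H^j(Y;\ZZ)=0$ for $j=1,2,3$ and $H^4(Y;\ZZ)=A$. Now $M$ is an $S^3$-bundle over $Y$ with Euler class $c_2=c_2(V)$, so we have an exact sequence
$$0\to H^3(M;\ZZ)\to\ZZ\xrightarrow{\ c_2\ }A\to H^4(M;\ZZ)\to0 .$$
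Evaluation on $[N]$ defines a homomorphism $A\to\mathbb Q/\ZZ$. By \eqref{chern} the image of $c_2$ has order $k^2$, since $(k+1)/2$ is prime to $k$. So $c_2$ generates $A$. Hence $H^3(M;\ZZ)\cong\ZZ$ and $H^4(M;\ZZ)=0$, and Poincar\'e duality gives the rest of the homology.

Next we use the spectral sequence of $M\to BN\to BU(2)$ with coefficients $\FF_2$. Here $H^*(BN)=\FF_2[h]/(h^3)$, and by \eqref{chern} the universal classes $c_1,c_2$ are sent to $h,\eps h^2$. Therefore $y_3$ transgresses to $q=c_2+\eps c_1^2$. The group $E_6^{6,0}=H^6(BU(2))/(c_1q)$ is generated by $c_1^3\neq0$. This class must be killed, so it is the transgression of $y_5$. Transgression commutes with Steenrod squares, and
$$Sq^2q=c_1c_2=c_1q+\eps c_1^3 .$$
Hence $Sq^2y_3=\eps y_5$.

Finally, $Y_{(2)}\simeq S^5_{(2)}$ by Lemma \ref{orbcoh}. The principal fibration $M_{(2)}\to Y_{(2)}$ is classified by an element of $\pi_4(S^3)=\ZZ_2$. This element is the attaching map of the $5$-cell of the total space, so it is detected by $Sq^2$. If $\eps=0$, the fibration is trivial.
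\end{proof}

\subsection{Sphere bundles over \texorpdfstring{$S^5$}{S5}}

We recall three facts on bordism.
\begin{itemize}
\item[(B1)] The map $\pi_j^s\to\Omega_j^{String}$ is bijective for $j\leq6$, and $\Omega_7^{String}=0$. For $j=8$ its kernel is the image of the $J$-homomorphism. The group $\Theta_8\cong\pi_8^s/\mathrm{im}\,J\cong\ZZ_2$ of homotopy $8$-spheres is the torsion subgroup of $\Omega_8^{String}$ \cite{KM,Giambalvo}.
\item[(B2)] With its left-invariant framing, $SU(3)$ represents $\bar\nu\in\pi_8^s$, which is not in the image of $J$ \cite{Steer,Ossa}.
\item[(B3)] $\widetilde\pi_7^s(\CP^\infty)\cong\ZZ_2$ \cite{Liu}, and $\Omega_7^{Spin}(\CP^\infty)=0$ \cite{KS}.
\end{itemize}

For $\zeta\in\pi_4(SO(4))$ we denote by $S(\zeta)$ the corresponding $S^3$-bundle over $S^5$.

\begin{lemma}\label{surgery}
For every string structure $\sigma$ on $M$ there are $\zeta\in\pi_4(SO(4))$ and a homotopy sphere $\Sigma_\sigma$ such that
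$$M\cong\Sigma_\sigma\,\#\,S(\zeta),\qquad [\Sigma_\sigma]=[M,\sigma]\in\Omega_8^{String}.$$
If $\eps=1$, then $S(\zeta)\cong SU(3)$. If $\eps=0$, then $\zeta=0$.
\end{lemma}

\begin{proof}
String structures exist, because $H^2(M)=H^4(M)=0$. We represent a generator of $H_3(M)$ by an embedded sphere. Its normal bundle is trivial. As $\pi_3(SO(5))\to\pi_3(SO)$ is bijective, we can frame it so that $\sigma$ extends over the trace of the surgery. The sphere has intersection number $1$ with a generator of $H_5(M)$. So the surgery yields a homotopy sphere $\Sigma_\sigma$, which is string bordant to $(M,\sigma)$.

Conversely, $M$ is obtained from $\Sigma_\sigma$ by surgery on a framed $4$-sphere. By Haefliger's theorem \cite{Haefliger}, this sphere is isotopic to the standard $S^4$ in a disc, since $2\cdot8>3(4+1)$. Hence $M\cong\Sigma_\sigma\#S(\zeta)$, where $\zeta$ is the framing.

We have $\pi_4(SO(4))=\{0,\zeta_l,\zeta_r,\zeta_l+\zeta_r\}$, where $\zeta_l,\zeta_r$ come from the two factors $SU(2)$. Both $S(\zeta_l)$ and $S(\zeta_r)$ are diffeomorphic to $SU(3)$, on which $Sq^2y_3\neq0$. The element $\zeta_l+\zeta_r$ comes from $SO(3)$, so its bundle has a section, and $Sq^2y_3=0$ there. By Proposition \ref{coh} it remains to exclude $\zeta=\zeta_l+\zeta_r$ when $\eps=0$.

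For this $\zeta$ we have $S(\zeta)\simeq(S^3\vee S^5)\cup e^8$, with attaching class $[\iota_3,\iota_5]+\iota_3\circ J(\zeta)$, see \cite{JW}. Here $J:\pi_4(SO(3))\to\pi_7(S^3)=\ZZ_2$ is an isomorphism. Whitehead products vanish in $S^3_{(2)}$. So no map $S(\zeta)\to S^3_{(2)}$ induces an isomorphism on $H_3(\,\cdot\,;\ZZ_{(2)})$. But $M\simeq S(\zeta)$ has such a map by Proposition \ref{coh}.
\end{proof}

\subsection{If \texorpdfstring{$k\equiv1\pmod4$}{k=1 mod 4}}

\begin{prop}\label{su3}
If $\eps=1$, then $M$ is diffeomorphic to $SU(3)$.
\end{prop}

\begin{proof}
By Lemma \ref{surgery}, $M\cong\Sigma'\#SU(3)$ for a homotopy sphere $\Sigma'$. The manifold $SU(3)$ bounds a disc bundle over $S^5$, so one of its string structures has class $0$. By (B1) and (B2), another one represents the nonzero element of $\Theta_8$. Hence $M$ has a string structure $\sigma$ with $[M,\sigma]=0$. For this $\sigma$ the sphere $\Sigma_\sigma$ is standard, and Lemma \ref{surgery} gives the result.
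\end{proof}

\subsection{If \texorpdfstring{$k\equiv3\pmod4$}{k=3 mod 4}}

Now $M\cong\Sigma'\#(S^3\times S^5)$, and we have to show that $\Sigma'$ is standard. We use the circle bundle $M\to Q$, and an invariant of the kind introduced by Kreck and Stolz \cite{KS}. Until the end of Lemma \ref{einv} we allow both values of $\eps$.

Let $x\in H^2(Q;\ZZ)$ be the Euler class of $M\to Q$. The manifold $Q$ is simply connected. It is spin, because its tangent bundle is the sum of a trivial bundle and a quaternionic line bundle. By the Gysin sequence, $x$ generates $H^2(Q;\ZZ)\cong\ZZ$, and $x^2$ generates $H^4(Q;\ZZ)$.

On $Q$ the bundle $V$ is the sum of two copies of the line bundle with class $\pm x$. So there $c_1^2=4x^2$ and $c_2=x^2$. By \eqref{chern} we have $c_2=b\,c_1^2$ in $H^4(BN;\ZZ_{(2)})$, with $b\in\ZZ_{(2)}$. Hence $(1-4b)x^2=0$ in $H^4(Q;\ZZ_{(2)})$, and $H^4(Q;\ZZ)$ is finite of odd order. With coefficients $\FF_2$, duality and the Gysin sequence now give
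\begin{equation}\label{Qcoh}
H^3(Q)=H^4(Q)=0,\qquad H^5(Q)=\FF_2z,\qquad xz[Q]=1,
\end{equation}
and $z$ pulls back to $y_5$.

Let $\lambda=p_1/2\in H^4(BSpin;\ZZ)$, and let $B$ be the homotopy fibre of the corresponding map $BSpin\to K(\ZZ_{(2)},4)$. So a {\bf $B$-structure} is a spin structure together with a $2$-local trivialization of $\lambda$. We have just seen that $Q$ has one. The map $BString\to B$ is a $\ZZ_{(2)}$-homology equivalence. Hence $B$-bordism and string bordism agree after localization at $2$, and (B1), (B3) give
\begin{equation}\label{omega7}
\Omega_7^B(\CP^\infty)\otimes\ZZ_{(2)}\cong\ZZ_2 .
\end{equation}

Let $(Q',x)$ represent an element of $\Omega_7^B(\CP^\infty)$. By (B3) it bounds a spin manifold $(W,x)$. The $B$-structure lifts $\lambda(W)$ to a class $\hat\lambda\in H^4(W,Q';\ZZ_{(2)})$. We put
$$e(Q',x)=\langle\hat\lambda\, x^2,[W]\rangle \bmod 2 .$$
On a spin $8$-manifold the Wu classes are $v_2=0$ and $v_4=\lambda \bmod 2$. So on a closed one we have $\lambda x^2=x^4=Sq^2(x^3)=0$ modulo $2$. Therefore $e$ does not depend on $W$, and it is a homomorphism $\Omega_7^B(\CP^\infty)\to\FF_2$.

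\begin{lemma}\label{einv}
$e(Q,x)=\eps$.
\end{lemma}

\begin{proof}
We use coefficients $\FF_2$. We replace $x:Q\to\CP^\infty$ by an inclusion. By \eqref{Qcoh} there is a unique class $u\in H^4(\CP^\infty,Q)$ which restricts to $x^2$. The class $Sq^2u$ restricts to $Sq^2(x^2)=0$, so $Sq^2u=\eps'\,\delta z$ for some $\eps'\in\FF_2$.

The homotopy fibre of $x$ is $M$. This gives a map of pairs $(CM,M)\to(\CP^\infty,Q)$, where $CM$ is the cone. It pulls $\delta z$ back to $\delta y_5$. It pulls $u$ back to $\delta y_3$, because $y_3$ transgresses to $x^2$. So $\eps'=\eps$ by Proposition \ref{coh}.

Now we pull $u$ back to a spin coboundary $(W,Q)$. In $H^8(W,Q)$ we have
$$\hat\lambda x^2=v_4u=u^2=x^2u,\qquad 0=Sq^2(xu)=x^2u+x\,Sq^2u .$$
Hence $e(Q,x)=\eps\,\langle x\,\delta z,[W]\rangle=\eps\, xz[Q]=\eps$.
\end{proof}

\begin{prop}\label{s3s5}
If $\eps=0$, then $M$ is diffeomorphic to $S^3\times S^5$.
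\end{prop}

\begin{proof}
Lemma \ref{einv} for $k=1$ shows that $e\neq0$. So $e$ is an isomorphism on the group \eqref{omega7}. For our $k$ the same lemma shows that an odd multiple of $(Q,x)$ bounds a $B$-manifold with a complex line bundle.

The tangent bundle of a principal circle bundle is stably the pull-back of that of the base. So the unit circle bundle of this line bundle is again a $B$-manifold. Thus $M$ has a $B$-structure for which its class in $\Omega_8^B\otimes\ZZ_{(2)}$ vanishes.

On the other hand, $M\cong\Sigma'\#(S^3\times S^5)$ is bordant to $\Sigma'$ through the boundary connected sum of $\Sigma'\times[0,1]$ and $S^3\times D^6$. This bordism has $H^4=0$, and its $H^3$ restricts isomorphically to $H^3(M)$. So every $B$-structure on $M$ extends over it. Hence $[\Sigma']=0$ in $\Omega_8^{String}\otimes\ZZ_{(2)}$, and $\Sigma'$ is standard by (B1).
\end{proof}

\section{Necessary conditions for deformation equivalence}\label{s:def}

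\subsection{Introduction}

In this section $M$ is any closed, simply connected $8$-manifold with $b_4(M)=0$, and $(I,J,K)$ is any hypercomplex structure on it. Everything rests on the following observation.

\begin{lemma}\label{rho}
The form $\rho$ does not vanish identically on any nonempty open set.
\end{lemma}

\begin{proof}
Otherwise $\rho=0$ by analyticity. As $M$ is simply connected, the holonomy of $\nabla$ then lies in $SL(2,\HH)$. So there is a nonzero parallel $(4,0)$-form $\Phi$. It is closed, and $\int_M\Phi\wedge\overline\Phi\neq0$. This contradicts $b_4=0$.
\end{proof}

\subsection{Parallel vector fields}

\begin{lemma}\label{parallel}
$M$ has no nonzero parallel vector field. In particular it has at most one Euler field.
\end{lemma}

\begin{proof}
Let $X\neq0$ be parallel. The parallel fields $X,IX,JX,KX$ span a parallel foliation $\mc F$. By \eqref{lie} they preserve $I,J,K$, and hence $\nabla$. So $I,J,K$ and $\nabla$ descend to the local leaf spaces, which are hypercomplex $4$-manifolds. The trace of the curvature on a leaf space pulls back to $\rho$, because $T\mc F$ is spanned by parallel fields. We denote it by $\rho$ as well.

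We first construct a transverse metric.\footnote{Fixing a conformal scale by derivatives of the curvature is a known device, see \cite{FT}.} On a leaf space the metrics compatible with $I,J,K$ form a conformal class. If such a metric $g$ is replaced by $e^{2u}g$, then $|\nabla^j\rho|$ is multiplied by $e^{-(j+2)u}$. By Lemma \ref{rho}, analyticity and compactness, there is an $m$ such that $\rho,\nabla\rho,\dots,\nabla^m\rho$ have no common zero on any leaf space. Put $d=(m+2)!$. Then
$$\hat g=\Big(\sum_{j=0}^m|\nabla^j\rho|^{2d/(j+2)}\Big)^{1/d}g$$
is a smooth metric which does not depend on $g$. So $\mc F$ is a Riemannian foliation.

Let $v$ be the volume form of $\hat g$, and write $\nabla v=\theta\otimes v$. Then $\theta$ is a basic $1$-form on $M$, and $\rd\theta=-\rho$. Since $\rho$ is of type $(1,1)$ for $I,J,K$, it is anti-self-dual, so $\rho\wedge\rho=-|\rho|^2v$.

By a theorem of Ghys \cite{Ghys}, a Riemannian foliation on a closed, simply connected manifold is taut. This means that there is a $4$-form $\chi$, positive on the leaves, such that $\rd\chi$ vanishes whenever four of its arguments are tangent to $\mc F$. As $\theta\wedge\rho$ is a basic $3$-form and the codimension is four, we get $\theta\wedge\rho\wedge\rd\chi=0$. By Stokes' theorem $\int_M|\rho|^2v\wedge\chi=0$. This contradicts Lemma \ref{rho}.
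\end{proof}

\subsection{The flow of the Euler field}

We fix an auxiliary Riemannian metric on $M$.

\begin{lemma}\label{flow}
An Euler field $\mc E$ on $M$ has no zeros. Its flow $\phi_t$ satisfies
$$\sup_M\|\rd\phi_t\|\leq C_\delta\, e^{\delta|t|}\qquad\mbox{for every }\delta>0 .$$
\end{lemma}

\begin{proof}
We first show that there is no subspace $S\subset T_oM$, at any point $o$, such that
\begin{equation}\label{contr}
S\oplus\HH\mc E(o)=T_oM,\qquad \rd\phi_t|_S\to0\ \mbox{ as } t\to+\infty \mbox{ or as } t\to-\infty .
\end{equation}
Indeed, $\phi_t$ preserves $\nabla$, so $\phi_t\circ\exp_o=\exp_{\phi_t(o)}\circ\,\rd\phi_t$. Under \eqref{contr}, the derivative of $\phi_t\circ\exp_o$ therefore tends to zero uniformly on a small ball $D\subset S$. Since $\phi_t^*\rho=\rho$, the form $\rho$ pulls back to zero on $\exp_o(D)$. By Lemma \ref{euler}, $\rho$ is annihilated by the fields in $\HH\mc E$. Being closed, it is also invariant under their flows. Hence $\rho=0$ near $o$, which contradicts Lemma \ref{rho}.

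At a zero of $\mc E$ we would have $\rd\phi_t=e^t\,\Id$, and \eqref{contr} would hold with $S=T_oM$. So $\mc E$ has no zeros, and $\HH\mc E$ is a subbundle of rank four. We choose an $\HH$-invariant complement $\nu$, and a metric on $\nu$ compatible with $I,J,K$. For a tangent vector $v$ we write
$$\rd\phi_t(v)=v_\nu(t)+w(t),\qquad v_\nu(t)\in\nu,\quad w(t)\in\HH\mc E .$$
The flow preserves the frame $\mc E,I\mc E,J\mc E,K\mc E$, and we use this frame to regard $w(t)$ as a vector in $\RR^4$. By compactness of $M$,
\begin{equation}\label{shear}
|w'(t)|\leq C\,|v_\nu(t)| .
\end{equation}
The flow acts $\HH$-linearly on the quaternionic line bundle $TM/\HH\mc E$, hence conformally. So there is a smooth function $\psi$ on $M$ such that, for $v\in T_oM$,
$$|v_\nu(t)|=e^{a(t,o)}|v_\nu(0)|,\qquad a(t,o)=\int_0^t\psi(\phi_r(o))\,\rd r .$$

Suppose that $\psi$ has nonzero mean for some ergodic invariant probability measure. By Birkhoff's theorem there is a point $o$ such that $e^{a(t,o)}$ decays exponentially in one direction of time. By \eqref{shear}, $w(t)$ then converges in this direction, to a limit $w_\infty(v)$ which is linear in $v$. The map $w_\infty$ is the identity on $\HH\mc E(o)$. So $S=\ker w_\infty$ satisfies \eqref{contr}, which is impossible.

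Thus $\psi$ has mean zero for all invariant probability measures. Consequently $a(t,\cdot)/t\to0$ uniformly as $t\to\pm\infty$. Together with \eqref{shear} this gives the estimate.
\end{proof}

\subsection{A vanishing theorem}

Let $E=T^{1,0}_IM$, with the Obata connection. The operator $J$ gives a parallel isomorphism of $E$ with $T^{0,1}_IM$, so $T_\CC M\cong E\oplus E$ as bundles with connection. On the twistor space, the curvature of $p^*\nabla$ is of type $(1,1)$. Hence ${\bf E}=p^*E$ is a holomorphic bundle. It is trivial on the fibres of $p$.

\begin{prop}\label{vanish}
$M$ has an Euler field if and only if $H^1(Z,{\bf E})=0$.
\end{prop}

\begin{proof}
Let $H^1(Z,{\bf E})=0$. We regard $\Id$ as a $1$-form with values in $T_\CC M$. It is $\rd^\nabla$-closed, since $\nabla$ is torsion-free. So the $(0,1)$-part of $p^*\Id$ is $\bar\partial$-closed, and it equals $\bar\partial f$ for a section $f$ of $p^*T_\CC M$. The form $p^*\Id$ vanishes on the fibres of $p$. Hence $f$ is holomorphic along them, and therefore constant along them: $f=p^*X$. Then $\nabla X-\Id$ vanishes on the $(0,1)$-vectors of every complex structure in the sphere. These vectors span $T_\CC M$. So the real part of $X$ is an Euler field.

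The same reasoning shows that a holomorphic section of ${\bf E}$ comes from a parallel section of $E$. By Lemma \ref{parallel} we have in any case
\begin{equation}\label{nosec}
H^0(Z,{\bf E})=0 .
\end{equation}

Conversely, let $\mc E$ be an Euler field. By Lemma \ref{euler}, $SU(2)$ acts holomorphically on $Z$, covering the standard action on $\CP^1$. For $\xi$ in the span of $I\mc E,J\mc E,K\mc E$ we have $R(\xi,\cdot)=0$. So the operators $\nabla_\xi$ define a lift of the action to $E$, which preserves the connection. Thus ${\bf E}$ is an $SU(2)$-equivariant holomorphic bundle. The direct images $R^q\pi_*{\bf E}$ are therefore homogeneous vector bundles on $\CP^1$. Their fibres over the point $I$ are the Dolbeault groups
$$H^q=H^q\big((M,I),T^{1,0}M\big).$$

We compute the isotropy representation on $H^q$. Its generator is $\mc L^\nabla_{I\mc E}$, where
$$\mc L^\nabla_X=\rd^\nabla\iota_X+\iota_X\rd^\nabla .$$
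On forms with values in $E$, this operator differs from the ordinary Lie derivative $\mc L_X$ by the action of $\nabla X$ on the values. So
\begin{equation}\label{twolie}
\mc L^\nabla_{\mc E}=\mc L_{\mc E}+1,\qquad \mc L^\nabla_{I\mc E}=\mc L_{I\mc E}+\ri .
\end{equation}
The field $X=\mc E+\ri I\mc E$ is conjugate to a holomorphic field of type $(1,0)$. Hence on $(0,q)$-forms $\mc L_X^\nabla=\bar\partial\iota_X+\iota_X\bar\partial$, and this operator is zero on $H^q$.\footnote{Compare \cite{Klem}, where torus actions on Dolbeault cohomology are studied.} By \eqref{twolie} we get
$$\mc L_{\mc E}=-\ri\,\mc L_{I\mc E}\qquad\mbox{on } H^q .$$
The field $I\mc E$ generates a circle action. So $\mc L_{\mc E}$ is diagonalizable on $H^q$, with real eigenvalues.

We give $H^q$ the $L^2$-norm of harmonic representatives. The norm of a class is at most a constant times the sup-norm of any representative. By Lemma \ref{flow}, the operator norm of $\phi_t^*$ on $H^q$ grows more slowly than any exponential as $t\to\pm\infty$. Hence $\mc L_{\mc E}=\mc L_{I\mc E}=0$ on $H^q$.

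By \eqref{twolie}, the isotropy circle acts on every $H^q$ by one and the same character, which is a weight of the standard representation of $SU(2)$. So there is a sign $\delta=\pm1$, independent of $q$, such that each $R^q\pi_*{\bf E}$ is a direct sum of copies of $\mc O(\delta)$. The bundle $R^0\pi_*{\bf E}$ is nonzero, because $\mc E^{1,0}\in H^0$. By \eqref{nosec} it has no global sections. Therefore $\delta=-1$. As $\mc O(-1)$ has no cohomology, the Leray spectral sequence gives $H^*(Z,{\bf E})=0$.
\end{proof}

\subsection{The invariant}

\begin{theorem}\label{clopen}
Let $M$ be a closed, simply connected $8$-manifold with $b_4(M)=0$. The hypercomplex structures on $M$ which have an Euler field form an open and closed subset of the space of all hypercomplex structures. On each connected component of this subset, the associated actions of $SU(2)$ are conjugate by diffeomorphisms of $M$.
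\end{theorem}

\begin{proof}
The complex structure of $Z$ and the $\bar\partial$-operator of $p^*T_\CC M\cong{\bf E}\oplus{\bf E}$ depend continuously on the hypercomplex structure. Now $\dim H^1(Z,{\bf E})$ is upper semicontinuous, since it is half the dimension of the kernel of an elliptic Laplacian. So the subset is open by Proposition \ref{vanish}.

Let a sequence of structures with Euler fields $\mc E_j$ converge to a structure with Obata connection $\nabla$. The Obata connections of the sequence are $\nabla+A_j$, with $A_j\to0$ in $C^\infty$. There is a constant $C$ such that
$$\|X\|_{C^0}\leq C\,\|\nabla X\|_{C^0}\qquad\mbox{for all vector fields } X .$$
Otherwise the Arzel\`a--Ascoli theorem would produce a nonzero parallel field, contrary to Lemma \ref{parallel}. We have
$$\nabla\mc E_j=\Id-A_j\mc E_j .$$
So the $\mc E_j$ are bounded. Then $\nabla\mc E_j\to\Id$, and the $\mc E_j$ form a Cauchy sequence. By the same equation they converge in $C^\infty$, and the limit is an Euler field for $\nabla$. Thus the subset is closed.

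The last argument also shows that the Euler field, and with it the action of $SU(2)$, depends continuously on the structure. By a theorem of Palais \cite{Palais}, sufficiently $C^1$-close actions of a compact group on a closed manifold are conjugate. So the conjugacy class of the action is locally constant.
\end{proof}

\section{Beyond the HC spaces}\label{s:main}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $k\geq1$ be odd.
\begin{itemize}
\item[a)] The hypercomplex manifold $M_k$ is diffeomorphic to $SU(3)$ if $k\equiv1\pmod4$, and to $S^3\times S^5$ if $k\equiv3\pmod4$.
\item[b)] If $l\neq k$ is odd, then $M_k$ and $M_l$ are not deformation equivalent.
\item[c)] If $k>1$, then no hypercomplex manifold which is deformation equivalent to $M_k$ has a transitive group of automorphisms.
\end{itemize}
\end{theorem}

\begin{proof}
Part a) is Propositions \ref{su3} and \ref{s3s5}.

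By Proposition \ref{constr} and Theorem \ref{clopen}, every structure which is deformation equivalent to that of $M_k$ has an Euler field. Moreover, the stabilizers of its $SU(2)$-action have orders $1$ and $k$, and both orders occur. The Euler field is unique by Lemma \ref{parallel}, so $k$ is determined by the structure. This proves b).

For the same reason every automorphism preserves the Euler field, and commutes with the action of $SU(2)$. For $k>1$ it therefore preserves the nonempty proper subset where the stabilizer has order $k$. This proves c).
\end{proof}

\subsection{Consequences}

\begin{coro}
Each of the manifolds $SU(3)$ and $S^3\times S^5$ carries infinitely many deformation classes of hypercomplex structures which contain no homogeneous structure.
\end{coro}

\begin{remark}
Each $M_k$ is a circle bundle over the $3$-Sasakian manifold $Q_k$, of the kind studied by Marcocci \cite{Marcocci}. By his theorem on such bundles, every $M_k$ carries an HKT-Einstein metric.
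\end{remark}

We end with a list of coset spaces to be added to that of \cite{DT} once invariance is not required.

\begin{coro}
The compact, simply connected coset spaces
$$(S^3\times S^5)^a\times SU(n_1)/SU(m_1)\times\dots\times SU(n_r)/SU(m_r)$$
are hypercomplex, where:
\begin{itemize}
\item $a\geq1$ and $r\geq0$;
\item $n_i>m_i\geq1$ and $n_i-m_i$ is even, for $i=1,\dots,r$.
\end{itemize}
None of them is homotopy equivalent to an HC space.
\end{coro}

\begin{proof}
They are products of copies of $M_3$ and of HC spaces, so they are hypercomplex. A factor $SU(n)/SU(m)$ of an HC space is either $4$-connected, or equal to $SU(n)$ with $n\geq3$. So on an HC space the operation $Sq^2$ is injective on $H^3(\,\cdot\,;\FF_2)$. On the spaces above it annihilates the class coming from $S^3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M. Atiyah, C. LeBrun, {\it Curvature, cones and characteristic numbers}, Math. Proc. Cambridge Philos. Soc. 155 (2013), 13--37.

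\bibitem{BGM1} C. P. Boyer, K. Galicki, B. M. Mann, {\it Hypercomplex structures on Stiefel manifolds}, Ann. Global Anal. Geom. 14 (1996), 81--105.

\bibitem{BGM2} C. P. Boyer, K. Galicki, B. M. Mann, {\it Hypercomplex structures from $3$-Sasakian structures}, J. Reine Angew. Math. 501 (1998), 115--141.

\bibitem{DT} G. Dimitrov, V. Tsanov, {\it Homogeneous hypercomplex structures II -- Coset spaces of compact Lie groups}, arXiv:1204.5222.

\bibitem{FT} C. Frances, C. Tarquini, {\it Autour du th\'eor\`eme de Ferrand--Obata}, Ann. Global Anal. Geom. 21 (2002), 51--62.

\bibitem{Ghys} \'E. Ghys, {\it Feuilletages riemanniens sur les vari\'et\'es simplement connexes}, Ann. Inst. Fourier 34 (1984), no. 4, 203--223.

\bibitem{Giambalvo} V. Giambalvo, {\it On $\langle8\rangle$-cobordism}, Illinois J. Math. 15 (1971), 533--541.

\bibitem{GWZ} K. Grove, B. Wilking, W. Ziller, {\it Positively curved cohomogeneity one manifolds and $3$-Sasakian geometry}, J. Differential Geom. 78 (2008), 33--111.

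\bibitem{Haefliger} A. Haefliger, {\it Plongements diff\'erentiables de vari\'et\'es dans vari\'et\'es}, Comment. Math. Helv. 36 (1961), 47--82.

\bibitem{Hitchin} N. J. Hitchin, {\it A new family of Einstein metrics}, in: Manifolds and geometry (Pisa, 1993), Sympos. Math. 36, Cambridge Univ. Press, 1996, 190--222.

\bibitem{JW} I. M. James, J. H. C. Whitehead, {\it The homotopy theory of sphere bundles over spheres I}, Proc. London Math. Soc. (3) 4 (1954), 196--218.

\bibitem{Joyce} D. Joyce, {\it Compact hypercomplex and quaternionic manifolds}, J. Differential Geom. 35 (1992), 743--761.

\bibitem{KM} M. Kervaire, J. Milnor, {\it Groups of homotopy spheres I}, Ann. of Math. 77 (1963), 504--537.

\bibitem{Klem} N. Klemyatin, {\it Dolbeault cohomology of compact complex manifolds with an action of a complex Lie group}, arXiv:1909.04075.

\bibitem{KS} M. Kreck, S. Stolz, {\it A diffeomorphism classification of $7$-dimensional homogeneous Einstein manifolds with $SU(3)\times SU(2)\times U(1)$-symmetry}, Ann. of Math. 127 (1988), 373--388.

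\bibitem{Liu} A. Liulevicius, {\it A theorem in homological algebra and stable homotopy of projective spaces}, Trans. Amer. Math. Soc. 109 (1963), 540--552.

\bibitem{Marcocci} L. Marcocci, {\it HKT-Einstein metrics on circle bundles}, arXiv:2611.15697.

\bibitem{Ossa} E. Ossa, {\it Lie groups as framed manifolds}, Topology 21 (1982), 315--323.

\bibitem{Palais} R. S. Palais, {\it Equivalence of nearby differentiable actions of a compact group}, Bull. Amer. Math. Soc. 67 (1961), 362--364.

\bibitem{PP} H. Pedersen, Y. S. Poon, {\it Inhomogeneous hypercomplex structures on homogeneous manifolds}, J. Reine Angew. Math. 516 (1999), 159--181.

\bibitem{PPS} H. Pedersen, Y. S. Poon, A. Swann, {\it Hypercomplex structures associated to quaternionic manifolds}, Differential Geom. Appl. 9 (1998), 273--292.

\bibitem{Pham} D. N. Pham, {\it On the non-existence of left-invariant hypercomplex structures on $SU(2)^{4n}$}, arXiv:2505.21766.

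\bibitem{Salamon} S. Salamon, {\it Differential geometry of quaternionic manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) 19 (1986), 31--55.

\bibitem{Sold} A. Soldatenkov, {\it Holonomy of the Obata connection on $SU(3)$}, Int. Math. Res. Not. 2012, no. 15, 3483--3497.

\bibitem{SSTV} Ph. Spindel, A. Sevrin, W. Troost, A. Van Proeyen, {\it Extended supersymmetric $\sigma$-models on group manifolds I. The complex structures}, Nuclear Phys. B 308 (1988), 662--698.

\bibitem{Steer} B. Steer, {\it Orbits and the homotopy class of a compactification of a classical map}, Topology 15 (1976), 383--393.

\end{thebibliography}

\end{document}
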